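\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\cS}{\mathbb{C}}
\newcommand{\gor}{$\text{OR}^+$}
\newcommand{\code}[1]{\langle #1\rangle}

\title{A bottom-up approach to enumerating equivalence classes of solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A problem may have far too many solutions to list, and yet only a few that
differ in a way that matters. Wang, Mary, Sagot and Sinaimeri showed that when
the solutions are described by a colored acyclic decomposable AND/OR graph with
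$n$ nodes and have size at most $s$, their equivalence classes can be enumerated
with delay $O(n\cdot s)$. We give a simpler proof. We run the naive algorithm
that computes all partial solutions at every node, and we complete each of them
in a fixed way. A node never produces the same class twice, so new classes appear
quickly enough to pay for the computation. For a graph with $m$ arcs, the delay is
$O(ns+m)$. A polynomial-time preprocessing removes the term $m$, and we show that
this term cannot be removed without preprocessing.
\end{abstract}

\section{Introduction}

A dynamic programming table of modest size can describe exponentially many
optimal solutions. A user who wants an overview of them is often content to
ignore certain details, and thus to see only the classes of some equivalence
relation. This happens, for instance, in Genome Rearrangements~\cite{Braga} and in
Cophylogeny~\cite{WABI}. The algorithmic task is to list the classes without
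visiting the many solutions that each of them contains.

Wang, Mary, Sagot and Sinaimeri~\cite{WMSS} modeled this task as the enumeration
of colored subtrees in an acyclic decomposable AND/OR graph. Their main theorem
gives delay $O(n\cdot s)$, where $n$ is the number of nodes and $s$ is the largest
size of a solution. The proof orders the classes and computes the successor of a
class from the top down, handling a whole set of nodes in each recursive call.
Subtrees that come from different nodes of the set need not fit together. The
algorithm therefore maintains sets of compatible nodes, and its correctness rests
on an extension lemma and on an induction with several cases.

In this paper, we prove the theorem with no order on the classes, no successor
function and no compatibility condition. We work from the bottom up, one node at a
time, so that every combination of subtrees is admissible. The analysis reduces to
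one observation: different partial solutions, completed in the same way, give
different classes. The price is memory. Our algorithm stores what it has found and
may use exponential space, whereas that of~\cite{WMSS} uses polynomial space and
produces a sorted output. Neither property is part of the statement of the theorem.

The meaning of $n$ needs some care. The analysis in~\cite{WMSS} charges $O(n)$ for
a step that scans the arcs leaving a set of nodes, and so in effect treats $n$ as
the size of the graph. On this reading, the theorem follows from our bound
$O(ns+m)$, where $m$ is the number of arcs (Theorem~\ref{thm:main}). We also prove
the bound $O(n\cdot s)$ for every graph with $n$ counting only the nodes
(Theorem~\ref{thm:nodes}). If $m$ is much larger than $ns$, this necessarily
involves a preprocessing phase.

The tools we use have appeared in several areas. Bounding intermediate results by
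extending them to answers goes back to Yannakakis~\cite{Yannakakis} in Database
Theory, and Carmeli and Kr\"oll~\cite[Lemma~8]{CK} output such extensions while
they compute an auxiliary relation. The refinement that partial solutions with many
extensions must be few is used for queries with projections~\cite{DZFK,BFW}.
Obtaining a regular delay from a lookup table and a queue is
standard~\cite{JYP,CS,CK}. In Formal Languages, Costa Flor\^encio et
al.~\cite{Florencio} showed that naive bottom-up generation enumerates the language
of a fixed context-free grammar in incremental polynomial time. Amarilli et
al.~\cite{ABMN} enumerate without repetition the answers of a nondeterministic
automaton on a given tree. Our proof does not invoke any of these results.

Section~\ref{sec:enum} contains the definitions and the whole proof.
Section~\ref{sec:dp} specializes it to the graphs that come from dynamic
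programming, and Section~\ref{sec:conclusion} ends with an open question.

\section{Bottom-up enumeration of colored subtrees in an AND/OR graph}
\label{sec:enum}

\subsection{AND/OR graphs and their subtrees}

We first recall the setting of~\cite{WMSS}.

\begin{definition}[ad-AND/OR graph]
An \emph{ad-AND/OR graph} is a directed acyclic graph with two kinds of nodes,
\emph{AND nodes} and \emph{\gor{} nodes}, such that:
\begin{itemize}
\item every arc joins nodes of different kinds;
\item every AND node has at least one parent and at least one child;
\item no node is reachable from two different children of the same AND node
(\emph{decomposability}).
\end{itemize}
An \gor{} node is a \emph{goal node} if it has no child, and an \emph{OR node}
otherwise. An OR node with no parent is a \emph{start node}.
\end{definition}

\begin{definition}[solution subtree]
A \emph{subtree at} a node $z$ is obtained by starting from $z$ and following one
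arc out of every OR node reached and all arcs out of every AND node reached. A
\emph{solution subtree} is a subtree at a start node.
\end{definition}

By decomposability, such a subtree $S$ is a tree. If $S$ contains a node $z$, then
no node of $S$ outside the part rooted at $z$ is reachable from $z$ in the graph.
This follows from acyclicity for the nodes on the path to $z$, and from
decomposability for the nodes that branch off this path. Hence the part of $S$
rooted at $z$ may be replaced by any other subtree at $z$. We call this the
\emph{exchange property}.

\subsection{Colors and equivalence classes}

\begin{definition}[equivalence class]
An ad-AND/OR graph $G$ is \emph{e-colored} if each \gor{} node $o$ has a color
$c(o)$ and no AND node has two children of the same color. The \emph{equivalence
class} of a solution subtree is the colored rooted tree obtained by merging every
AND node into its parent and forgetting the names of the nodes. The set of these
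classes is $\cS(G)$.
\end{definition}

\subparagraph*{Notations} The graph $G$ has $n$ nodes and $m$ arcs, and $d(x)$ is
the number of parents of an AND node $x$. We let $s$ be the largest number of nodes
of a class. Measuring solution subtrees instead changes $s$ by a factor of at most
two.

\subparagraph*{Model} The graph is given by adjacency lists, and the colors are
integers between $1$ and $n$. We use a unit-cost RAM whose memory is initially zero
and whose registers can hold an address. A trie with an array of pointers at each
node then finds or inserts a word in time linear in its length. The delay includes
the time before the first output and after the last one, apart from preprocessing
that is explicitly mentioned.

\subsection{Enumerating the classes}

\subsubsection{Words and contexts}

Let $T$ be a colored tree with root color $c$, whose child subtrees $T_1,\dots,T_j$
have increasing root colors. Its \emph{code} is the word
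$\code{T}=c\,\code{T_1}\cdots\code{T_j}\,\#$. We read colors as opening brackets and
$\#$ as a closing bracket, so that a code ends at the bracket matching its first
letter. The code determines the tree, and we identify each class with its code,
which has length at most $2s$.

It is convenient to have a single start node. Delete the isolated nodes; if nothing
remains, there is no class. Add an uncolored OR node $\rho$ and, for each former
start node $o$, a path $\rho\to x_o\to o$ through a new AND node $x_o$. This
multiplies $n$ and $m$ by at most a constant. Solution subtrees now start at $\rho$,
and every node lies in one of them.

For an AND node $x$ with children $o_1,\dots,o_j$ in increasing order of color, put
\[
 f_x(w_1,\dots,w_j)=c(o_1)\,w_1\,\#\;\cdots\;c(o_j)\,w_j\,\#.
\]
The \emph{word} of a subtree is defined recursively. It is the empty word
$\varepsilon$ at a goal node, the word of the chosen child at an OR node, and $f_x$
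of the words of the children at an AND node $x$. Let $L(z)$ be the set of words of
the subtrees at $z$. If $o\ne\rho$ is an \gor{} node and $w$ is the word of a subtree
at $o$, then $c(o)\,w\,\#$ is the code of the corresponding colored tree. In
particular, $L(\rho)=\cS(G)$. For a goal node $g$, an OR node $o$ and an AND node
$x$, the exchange property gives
\begin{equation}\label{eq:L}
 L(g)=\{\varepsilon\},\qquad
 L(o)=\bigcup_{x:\,o\to x}L(x),\qquad
 L(x)=f_x\bigl(L(o_1),\dots,L(o_j)\bigr).
\end{equation}

Take the word of a solution subtree that contains $z$, and replace the factor
contributed by the subtree at $z$ with a new letter $\square$, the \emph{hole}. The
result is a \emph{context} of $z$. We write $\Gamma(z)$ for the set of contexts of
$z$, and $\gamma[w]$ for the context $\gamma$ with $w$ substituted for its hole. For
example, a root $a$ with two leaves $b$ and $c$ has code $ab\#c\#\#$. The AND node
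above the two leaves contributes the word $b\#c\#$ in the context $a\square\#$.

By the exchange property, $\gamma[w]\in\cS(G)$ for all $\gamma\in\Gamma(z)$ and
$w\in L(z)$. For the same reason, for an AND node $x$ and an \gor{} node $o\neq\rho$,
\begin{equation}\label{eq:Gamma}
\begin{gathered}
 \Gamma(\rho)=\{\square\},\qquad
 \Gamma(x)=\bigcup_{o:\,o\to x}\Gamma(o),\\
 \Gamma(o)=\bigcup_{x:\,x\to o}
   \Gamma(x)\bigl[f_x(L(o_1),\dots,\square,\dots,L(o_j))\bigr],
\end{gathered}
\end{equation}
where $\square$ stands in the place of $o$ among the children of $x$. All the sets
$L(z)$ and $\Gamma(z)$ are nonempty, and their elements have length $O(s)$.

\subsubsection{Algorithm description}

Algorithm~\ref{alg} evaluates~\eqref{eq:L}. Whenever it builds a word at an AND node
$x$, it also places this word in each context of a fixed set
$K(x)\subseteq\Gamma(x)$ and \emph{reports} the resulting classes. We require $K(x)$
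to be \emph{aligned}: it has between $1$ and $n$ elements, all with the same number
of letters before the hole. A single context is always aligned, and larger sets are
needed only in Section~\ref{sec:dense}.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwData{the graph $G$, and an aligned set $K(x)\subseteq\Gamma(x)$ for each AND node $x$}
\For{each node $z$, children before parents}{
  \uIf{$z$ is a goal node}{$L(z)\gets\{\varepsilon\}$\;}
  \uElseIf{$z$ is an OR node}{$L(z)\gets$ the union of the lists of its children\;}
  \Else{
    $L(z)\gets\emptyset$; let $o_1,\dots,o_j$ be the children of $z$, sorted by color\;
    \For{each tuple $(w_1,\dots,w_j)\in L(o_1)\times\dots\times L(o_j)$}{
      add $w:=f_z(w_1,\dots,w_j)$ to $L(z)$\;
      report $\gamma[w]$ for each $\gamma\in K(z)$\;
    }
  }
}
\caption{Bottom-up evaluation with reports}\label{alg}
\end{algorithm}

The words $w$ are stored in one common trie and the lists hold pointers to them, so
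equal words have equal pointers. An OR node $z$ scans the lists of its children. It
skips the words already stamped with $z$, and it stamps and keeps the others. A union
thus takes constant time per scanned element.

\subsubsection{Analysis}

\begin{lemma}\label{lem:distinct}
The words reported by Algorithm~\ref{alg} are exactly the classes of $G$, and no AND
node reports the same class twice.
\end{lemma}

\begin{proof}
The lists are correct by~\eqref{eq:L}, so every reported word $\gamma[w]$ is a class.
Every class belongs to $L(x)$ for some child $x$ of $\rho$, and it is reported there
because $K(x)=\{\square\}$.

A word reported at an AND node $x$ has the form $u\,f_x(w_1,\dots,w_j)\,v$ with
$u\square v\in K(x)$, and the length of $u$ depends only on $x$. After $u$ come $j$
codes, each of which ends at the bracket matching its first letter. The reported word
therefore determines $u,w_1,\dots,w_j$ and $v$, that is, both the tuple and the
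context.
\end{proof}

\begin{proposition}\label{prop:delay}
Given aligned sets $K(x)$ and an integer $D\geq ns+\sum_x d(x)/|K(x)|$, where $x$
ranges over the AND nodes, we can enumerate $\cS(G)$ with time $O(m+D)$ before the
first output and delay $O(D)$ afterwards.
\end{proposition}

\begin{proof}
Interrupt Algorithm~\ref{alg} at any moment. Let $N$ be the number of distinct classes
reported so far, and let $\ell(x)$ be the number of tuples fully processed at $x$. By
Lemma~\ref{lem:distinct},
\[
 \ell(x)\,|K(x)|\leq N .
\]
A tuple costs $O(s|K(x)|)$ at $x$, and later $O(1)$ at each of the $d(x)$ parents of
$x$. Up to a constant factor, these costs add up to at most
\[
 \sum_x \ell(x)\bigl(s|K(x)|+d(x)\bigr)
 \;\leq\; N\sum_x\Bigl(s+\frac{d(x)}{|K(x)|}\Bigr)\;\leq\; ND .
\]
The one tuple that may be unfinished costs $O(ns)$. Ordering the nodes, bucket sorting
the children by color and traversing the arcs cost $O(m)$. Hence the algorithm has made
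at most $\alpha(m+(N+1)D)$ steps, for an absolute integer constant $\alpha$.

Now use a second trie to discard repeated reports, and put each new class in a queue.
For $i=1,2,\dots$, output one class from the queue after step $\alpha(m+(i+1)D)$. The
bound above gives $N\geq i$ at that moment, so the queue is not empty. When the
algorithm ends, output the rest of the queue. Each class is output exactly once, and
writing it takes time $O(s)$.
\end{proof}

\begin{theorem}\label{thm:main}
The equivalence classes of an e-colored ad-AND/OR graph can be enumerated with delay
$O(ns+m)$, without preprocessing.
\end{theorem}

\begin{proof}
Compute one element of each $L(z)$ from the bottom up by~\eqref{eq:L}, and then one
element of each $\Gamma(z)$ from the top down by~\eqref{eq:Gamma}, using a single term
of each union. This writes two words per node and takes time $O(ns+m)$. Let $K(x)$
consist of the context found for $x$. The largest length $2s$ of a word of $L(\rho)$ is
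obtained from~\eqref{eq:L} in time $O(m)$. Apply Proposition~\ref{prop:delay} with
$D=ns+m$.
\end{proof}

\subsection{Removing the dependence on the number of arcs}\label{sec:dense}

The term $m$ matters only when AND nodes have many parents. Such a node either has many
contexts, which pay for these parents, or has an incoming arc that is not needed.

\begin{lemma}\label{lem:prune}
In polynomial time, we can delete arcs and nodes from $G$, without changing $\cS(G)$, so
that every remaining AND node $x$ has at least $d(x)$ contexts, and we can list $d(x)$ of
them.
\end{lemma}

\begin{proof}
Evaluate~\eqref{eq:L} and~\eqref{eq:Gamma} by one binary union, concatenation or
substitution at a time, keeping only $n$ elements of any larger result, as in $k$-best
parsing~\cite{HC}. On nonempty operands, each of these operations yields at least as many
words as either operand contains. By induction, every computed set is complete or has $n$
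elements. We thus obtain $\min(n,|\Gamma(z)|)$ contexts of each node $z$ in polynomial
time.

Suppose that $|\Gamma(x)|<d(x)$ for an AND node $x$. Since $d(x)\le n$, we know $\Gamma(x)$
completely, and also the sets $\Gamma(o)\subseteq\Gamma(x)$ of its parents. For each
$\gamma\in\Gamma(x)$, choose a parent $o_\gamma$ with $\gamma\in\Gamma(o_\gamma)$. Delete
the arcs that enter $x$ from the parents not chosen; there is at least one such arc.

No class is lost. Indeed, a solution subtree through $x$ has a word $\gamma[w]$, where
$\gamma\in\Gamma(x)$ and $w$ is the word of a subtree $S$ at $x$. In the graph before the
deletion, take a solution subtree in which $o_\gamma$ has context $\gamma$, and replace its
part at $o_\gamma$ by the arc $o_\gamma\to x$ followed by $S$. The result has word
$\gamma[w]$. Being a tree, it enters $x$ only from $o_\gamma$, so it survives.

As long as some OR node has lost all its children, delete it together with its parents.
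Then delete the nodes that are unreachable from $\rho$. What remains is an e-colored
ad-AND/OR graph whose solution subtrees are exactly the surviving ones. Repeat the whole
procedure on this graph. Each round deletes an arc, so after at most $m$ rounds every AND
node satisfies $|\Gamma(x)|\geq d(x)$.
\end{proof}

\begin{theorem}\label{thm:nodes}
Let $G$ be an e-colored ad-AND/OR graph with $n$ nodes whose solutions have maximum size
$s$. Then $\cS(G)$ can be enumerated with delay $O(n\cdot s)$ after a polynomial-time
preprocessing. No preprocessing is needed if $m=O(ns)$.
\end{theorem}

\begin{proof}
The last sentence follows from Theorem~\ref{thm:main}. In general, apply
Lemma~\ref{lem:prune}. In the $d(x)$ contexts listed for $x$, the hole takes at most $2s$
different positions. Let $K(x)$ consist of those with the most frequent position. This set
is aligned and $d(x)/|K(x)|\leq 2s$, so Proposition~\ref{prop:delay} applies with $D=3ns$.
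The initial $O(m)$ steps are counted in the preprocessing.
\end{proof}

The next two remarks are not used in the proof. They explain why the statement mentions
preprocessing.

\begin{remark*}
Without preprocessing, no algorithm has delay $O(n\cdot s)$ on all graphs. For
$1\leq i\leq k$, take start nodes $p_i$ of color $1$ and $q_i$ of color $2$, and AND nodes
$x_i$ and $y_i$. The only child of each $x_i$ is a goal node of color $1$, and that of each
$y_i$ is a goal node of color $2$. Add all arcs $p_i\to x_j$ and $q_i\to y_j$. Here
$n=O(k)$, $s=2$ and there are two classes, so the algorithm would halt after $O(k)$ steps.
However, swapping the heads of $p_i\to x_j$ and $q_i\to y_j$ creates new classes. A correct
algorithm must therefore inspect each of these $k^2$ disjoint pairs of arcs.
\end{remark*}

\begin{remark*}
Delay $O(n\cdot s)$ after \emph{linear} preprocessing would detect a triangle in a
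$k$-vertex graph $(V,E)$ in time $O(k^{5/2})$. To our knowledge, only fast matrix
multiplication achieves such a bound. Split $V$ into $O(\sqrt k)$ blocks $B$ of size at most
$\sqrt k$. For each block, take four layers $B,V,V,B$ of \gor{} nodes, and give each node
outside the first layer its own AND parent. Join $u$ to the AND parent of $v$ in the next
layer whenever $uv\in E$, and keep only the nodes on paths from the first layer to the last.
Color the outer layers by vertex and the inner layers with one color. Then $n=O(k)$ and
$s\le4$. The classes are the at most $k$ pairs of $B^2$ joined by a walk of length three, so
they would be listed in time $O(k^2)$. A vertex $b\in B$ lies in a triangle exactly when
$(b,b)$ is among them.
\end{remark*}

\section{Application to dynamic programming}\label{sec:dp}

For dynamic programming on a fixed tree, Wang et al.~\cite[Section~3.1]{WMSS} build a graph
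with an \gor{} node for each state and an AND node for each optimal transition. They use it
for tree coloring problems such as sequence alignment on a phylogeny, frequency assignment
and tree reconciliation. The only parent of an AND node is then the state to which its
transition leads. Since an AND node has at most $s$ children, $m\leq n(s+1)$, and
Theorem~\ref{thm:main} alone gives delay $O(n\cdot s)$. For these graphs the analysis takes
one sentence: each report costs $O(s)$, and each class is reported at most $n$ times.

\section{Conclusion and perspectives}\label{sec:conclusion}

The naive bottom-up evaluation of an AND/OR graph already finds equivalence classes at the
rate required by the theorem of Wang et al., provided that each partial solution is completed
as soon as it is built. The argument relies on storing the lists and the reported classes. We
do not know whether delay $O(n\cdot s)$, with $n$ counting only the nodes, can be obtained on
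all graphs in polynomial space after a polynomial-time preprocessing.

\end{document}
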